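# An integrable discretization of the elliptic spin Ruijsenaars–Schneider model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a discrete-time version of the elliptic spin Ruijsenaars–Schneider model for any number of particles and spin components, with or without inhomogeneities. The map has the same Lax matrix as the continuous model, is interpolated by a flow of its hierarchy, and preserves Krichever's two-form. Its iterates are given by finite determinants, and an arbitrary flow of the hierarchy by a Fredholm determinant, both built from the initial data. The maps of Ragnisco and Suris are recovered as degenerations. We also prove that their literal elliptic transcription fails.

## 1. Introduction

The Ruijsenaars–Schneider (RS) models [1] are relativistic relatives of the Calogero–Moser (CM) systems. Krichever and Zabrodin [2] gave the particles spins and solved the resulting equations, for generic data, in Riemann theta functions. Poisson brackets were later found in the rational [3] and trigonometric [4] cases. In the elliptic case Krichever [5] constructed a symplectic form from the spectral data (see also [6]), and Penciak [7] described the phase space and its flows by spectral sheaves. Recently Arutyunov and Hardi [8] deformed the elliptic model by inhomogeneities and found a Poisson bracket for the deformation (see also [9]).

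Less is known in discrete time. The spinless elliptic model was discretized in [10], [11], and the resulting map was identified as a Bäcklund transformation in [12]. A fully discrete chain of spinless models appears in [13], and a discrete rational spin CM model in [14]. Ragnisco and Suris [15] discretized the rational and hyperbolic spin RS models, found interpolating flows, and solved them. For the elliptic model they proposed the shape of a discrete Lax pair but left the problem open, since they had neither a Hamiltonian structure nor an explicit solution for a general flow of the hierarchy. To our knowledge, no discretization of the elliptic spin RS model has appeared since.

This paper constructs one, both for the model of [2] and for its deformation [8]. Sect. 2 fixes notation. In Sect. 3 we solve every flow of the hierarchy for all initial data, with no assumption on the spectral curve. Sect. 4 contains the map, its Lax representation, its interpolating flow, its solution and its invariant two-form. In Sect. 5 we recover the known maps and show why replacing $\coth$ by $\zeta$ in [15] does not work. Sect. 6 lists open questions.

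Several of the methods are borrowed. Discretizing by a factorization of $I+hL$ is Suris's recipe [16]. Factorization problems were applied to elliptic spin CM systems by Li [17]. Tau functions as Fredholm determinants go back to [18], and Cauchy kernels on a torus were used for the nonautonomous CM system in [19]. The passage from iterated Darboux transformations to Casorati determinants is classical [20].

## 2. Elliptic spin RS model

Let $\sigma$ be the Weierstrass function of a lattice $\Lambda$. We allow an extra factor $e^{cx^2}$ in $\sigma$, which is needed only for the hyperbolic limit. Put $\zeta=\sigma'/\sigma$, so that $\zeta(x+\omega)=\zeta(x)+\eta_\omega$ for $\omega\in\Lambda$, and
$$\Phi(x,z)=\frac{\sigma(x+z)}{\sigma(x)\sigma(z)}=\frac1z+\zeta(x)+O(z),\qquad \Phi(x,z+\omega)=e^{\eta_\omega x}\Phi(x,z).$$
The following standard fact will replace all addition formulas.

**Lemma 1.** *Let $g\not\equiv0$ be entire, with $g(z+\omega)=e^{\eta_\omega s}g(z)$ for all $\omega\in\Lambda$. Then $s\in\Lambda$. If $s=0$, then $g$ is constant.*

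**Proof.** The elliptic function $g'/g$ has nonnegative residues with sum zero, so it is a constant $\beta$. Hence $\beta\omega-\eta_\omega s\in2\pi i\mathbb Z$ for all $\omega$. Legendre's relation gives $s\in\Lambda$ and $\beta=\eta_s$. ∎

The variables of the model are positions $x_k\in\mathbb C$, vectors $|a_k\rangle=(a_k^\alpha)$ and covectors $\langle b_k|=(b_k^\alpha)$, where $1\le k\le N$ and $1\le\alpha\le d$. With $\gamma$ the coupling constant, the phase space is given by
$$x_j-x_k\notin\Lambda\quad(j\ne k),\qquad x_j-x_k+\gamma\notin\Lambda\quad(\text{all }j,k).$$
The vectors are the columns of a $d\times N$ matrix $A$, and the covectors are the rows of an $N\times d$ matrix $B$. We write $A^\alpha$ for the rows of $A$, $B^\alpha$ for the columns of $B$, and $X=\operatorname{diag}(x_k)$. Spins are considered up to the rescalings $|a_k\rangle\mapsto\mu_k^{-1}|a_k\rangle$, $\langle b_k|\mapsto\mu_k\langle b_k|$.

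The equations of [2] are
$$\dot x_k=\langle b_k|a_k\rangle,\qquad \dot A=-AM,\qquad \dot B=MB, \tag{2.1}$$
where $M_{jk}=\big(\zeta(x_j-x_k)-\zeta(x_j-x_k+\gamma)\big)\langle b_j|a_k\rangle$ for $j\neq k$. The diagonal of $M$ is arbitrary.

Fix a Jordan domain $D$ with analytic boundary, whose closure is mapped injectively to $\mathbb C/\Lambda$. Put $D_-=\mathbb C\setminus(\overline D+\Lambda)$. Fix inhomogeneities $z_1,\dots,z_d\in D$, not necessarily distinct, and set
$$\Delta=\operatorname{diag}(z_\alpha),\qquad R(z)=(z-\Delta)^{-1}.$$
The model (2.1) is the case $\Delta=0$, where $D$ may be a small disc. Define a $d\times N$ matrix $P$ and the Lax matrix $L$ by
$$P_{\alpha k}(x,z)=a_k^\alpha\,\Phi(x-x_k,z-z_\alpha),\qquad L_{jk}(z)=\sum_\alpha b_j^\alpha a_k^\alpha\,\Phi(x_j-x_k+\gamma,z-z_\alpha). \tag{2.2}$$
Thus row $j$ of $L$ is $\langle b_j|P(x_j+\gamma,z)$, and
$$\begin{gathered}P(x,z+\omega)=P(x,z)e^{\eta_\omega(x-X)},\qquad P(x+\omega,z)=e^{\eta_\omega(z-\Delta)}P(x,z),\\ L(z+\omega)=e^{\eta_\omega(X+\gamma)}L(z)e^{-\eta_\omega X}.\end{gathered} \tag{2.3}$$

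The symbol $\oint$ denotes the integral over $\partial D$ divided by $2\pi i$. For functions of $z$ holomorphic near $\partial D$, we write $U\simeq V$ if $U-V$ continues holomorphically to $\overline D$. For example,
$$P\simeq RA,\qquad L\simeq BRA.$$
If $g$ is holomorphic on $\overline D$ and a constant matrix $Z$ has its spectrum in $D$, the resolvent identity gives
$$g(z)(z-Z)^{-1}\simeq\Big(\oint g(u)(u-Z)^{-1}du\Big)(z-Z)^{-1}. \tag{2.4}$$
The same holds with the factors in the opposite order.

## 3. Elliptic spin RS hierarchy

Let $f(z,L)$ be a holomorphic matrix function with $f(z,gLg^{-1})=gf(z,L)g^{-1}$. It is to be defined for $z$ near $\partial D$ and for $L$ in a conjugation-invariant open set containing the values of $L(z)$. Put $F(z)=f(z,L(z))$. By covariance, $F$ commutes with every matrix that commutes with $L$. In particular, any two such matrices $F$ commute.

Consider the integrals
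$$M_{jk}(z)=\oint\Phi(x_j-x_k,z-u)F_{jk}(u)\,du\quad(j\ne k),\qquad M_{kk}(z)=\lambda_k+\oint\zeta(z-u)F_{kk}(u)\,du,$$
where the $\lambda_k$ are arbitrary. They define a matrix $M_+$ for $z\in D$ and a matrix $M_-$ for $z\in D_-$. Both continue holomorphically across the boundary, and
$$M_--M_+=F\ \text{ on }\partial D,\qquad M_-(z+\omega)=e^{\eta_\omega X}M_-(z)e^{-\eta_\omega X}+\eta_\omega\operatorname{diag}\Big(\oint F_{kk}\Big). \tag{3.1}$$
The flow attached to $f$ is
$$\dot x_k=\oint F_{kk},\qquad \dot A^\alpha=-A^\alpha M_+(z_\alpha),\qquad \dot B^\alpha=M_+(z_\alpha)B^\alpha. \tag{3.2}$$

For $f=L$, taking residues gives
$$(M_-)_{jk}=\sum_\alpha b_j^\alpha a_k^\alpha\Phi(x_j-x_k,z-z_\alpha),\qquad (M_-)_{kk}=\lambda_k+\sum_\alpha b_k^\alpha a_k^\alpha\zeta(z-z_\alpha), \tag{3.3}$$
and $M_+=M_--L$. If $\Delta=0$, then (3.2) is (2.1). For general $\Delta$, the pair $L,M_-$ is that of [8], up to transposition and sign conventions.

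Initial values will carry the index $0$.

**Lemma 2.** *Along any solution of (3.2) there are matrices $G_+(z,t)$ and $G_-(z,t)$, holomorphic and invertible on $\overline D$ and $\overline{D_-}$ respectively, such that*
$$G_-=G_+e^{tF_0}\ \text{ on }\partial D,\qquad G_-(z+\omega)=e^{\eta_\omega X(t)}G_-(z)e^{-\eta_\omega X_0}, \tag{3.4}$$
$$L(t)=G_\pm L_0G_\pm^{-1},\qquad A^\alpha(t)=A_0^\alpha G_+(z_\alpha)^{-1},\qquad B^\alpha(t)=G_+(z_\alpha)B_0^\alpha. \tag{3.5}$$

**Proof.** The matrices $\dot L-[M_\pm,L]$ agree on $\partial D$, because $[F,L]=0$. The one with $M_+$ has no poles in $D$, because (3.2) gives $\frac d{dt}(B^\alpha A^\alpha)=[M_+(z_\alpha),B^\alpha A^\alpha]$. The one with $M_-$ has the same multipliers as $L$, because the term containing $\dot X$ cancels against the last term of (3.1). They therefore define an entire matrix whose entries have multipliers $e^{\eta_\omega(x_j-x_k+\gamma)}$. By Lemma 1,
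$$\dot L=[M_\pm,L].$$

Define $G_\pm$ by $\dot G_\pm=M_\pm G_\pm$ and $G_\pm|_{t=0}=I$. Uniqueness for linear differential equations gives (3.5) and the second formula in (3.4). By covariance, $F(t)=G_\pm F_0G_\pm^{-1}$. Hence
$$\frac d{dt}(G_+^{-1}G_-)=G_+^{-1}F(t)G_-=F_0\,G_+^{-1}G_-,$$
which gives the first formula in (3.4). ∎

We now express the solution through the initial data. In the space $L^2(\partial D)$ of rows of length $N$, let $H$ be the Hardy space of $D$, and let $\Pi$ be the usual Cauchy projection onto $H$. Let $H_x^-$ be the Hardy space of rows $q$ holomorphic on $D_-$ with $q(z+\omega)=q(z)e^{\eta_\omega(x-X_0)}$.

If $x\notin x_k(0)+\Lambda$ for all $k$, then $L^2=H\oplus H_x^-$, and the projection onto $H$ is
$$(\Pi_xq)(z)=-\oint q(u)\,\Phi(x-X_0,z-u)\,du,\qquad z\in D. \tag{3.6}$$
Indeed, the Plemelj formulas give the decomposition, and Lemma 1 gives its uniqueness.

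Define operators on $H$ and a subspace of $H$ by
$$T_x(t)p=\Pi_x(pe^{tF_0}),\qquad Tp=\Pi(pF_0),\qquad \mathcal K(x,t)=\{p\in H:\ pe^{tF_0}\in H_x^-\}.$$
The subspace makes sense for every $x$. It equals $\ker T_x(t)$ whenever that operator is defined.

**Theorem 1.** *For every flow (3.2) and all initial data, the following hold as long as the solution exists.*

*(i) The operator $T_x(t)e^{-tT}-1$ is of trace class, and for some $\kappa(t)\neq0$,*
$$\det\big(T_x(t)e^{-tT}\big)=\kappa(t)\prod_{k=1}^N\frac{\sigma(x-x_k(t))}{\sigma(x-x_k(0))}. \tag{3.7}$$

*(ii) The space $\mathcal K(x,t)$ is nonzero exactly when $x\in x_k(t)+\Lambda$ for some $k$. The space $\mathcal K(x_k(t),t)$ is spanned by row $k$ of $G_+$. By (3.5), this determines the spins up to rescaling.*

*(iii) Any two local flows (3.2) commute, up to rescaling of the spins.*

**Proof.** (i) Let $m(g)$ denote right multiplication by $g$. We have $T_x(0)=1$ and
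$$\frac d{dt}\big(T_xe^{-tT}\big)=\Pi_x\,m(e^{tF_0})\,(1-\Pi)\,m(F_0)\,e^{-tT}.$$
On $H$, the operator $(1-\Pi)m(F_0)$ equals $[m(F_0),\Pi]$. This commutator has an analytic kernel, so it is of trace class. The determinant therefore exists.

Let $\Pi_x^t$ and $H_x^{-,t}$ be defined with $X(t)$ in place of $X_0$. By (3.4), $H_x^{-,t}G_-=H_x^-$ and $T_xp=\Pi_x(pG_+^{-1}G_-)$. For $x$ off the trajectories $x_k(t)+\Lambda$, it follows that $T_x$ is invertible, with
$$T_x^{-1}\Pi_xq=\Pi_x^t(qG_-^{-1})\,G_+\qquad(q\in L^2).$$
Since $\dot T_xp=\Pi_x(pG_+^{-1}F(t)G_-)$, we obtain
$$\frac d{dt}\log\det\big(T_xe^{-tT}\big)=\operatorname{tr}\big(T_x^{-1}\dot T_x-T\big)=\operatorname{tr}\Big(m(G_+)\,\Pi_x^t\,m(F(t))\,m(G_+)^{-1}-T\Big).$$

Subtract the same identity at a second point $x'$. The right-hand side becomes the trace of $(\Pi_x^t-\Pi_{x'}^t)\,m(F(t))$. This operator maps $L^2$ into $H$ and has an analytic kernel, so its trace is the integral of the kernel along the diagonal. By (3.6) and (3.2), the trace equals
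$$-\sum_k\big(\zeta(x-x_k)-\zeta(x'-x_k)\big)\oint F_{kk}=\frac d{dt}\log\prod_k\frac{\sigma(x-x_k(t))}{\sigma(x'-x_k(t))}.$$
Integrating in $t$ proves (3.7) off the trajectories, and analyticity in $x$ extends it everywhere. The invertibility of $T_x$ gives $\kappa\neq0$.

(ii) By (3.4), $p\in\mathcal K(x,t)$ if and only if $pG_+^{-1}$ continues to an entire row with multiplier $e^{\eta_\omega(x-X(t))}$. Apply Lemma 1 to each component.

(iii) Run the flow $f_1$ for time $t_1$ and then the flow $f_2$ for time $t_2$. The products $G_\pm^{(2)}G_\pm^{(1)}$ satisfy (3.4) and (3.5), with $tF_0$ replaced by $t_1f_1(z,L_0)+t_2f_2(z,L_0)$. This expression does not depend on the order of the flows. By the argument for (ii), it determines the final positions modulo $\Lambda$, hence exactly for small times. It also determines the final spins up to rescaling. ∎

This is an elliptic form of the projection method used in [15]. The determinant (3.7) takes the place of the characteristic polynomial, and the spaces $\mathcal K$ take the place of the eigenvectors.

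## 4. Integrable discretization of the elliptic spin RS model

In this section the data range over a compact part of the phase space on which all $\langle b_k|a_k\rangle\neq0$. The step $h\neq0$ is sufficiently small for this compact set.

For an $N\times d$ matrix $Y$ with rows $\langle y_j|$, put
$$Z=\Delta-hAY,\qquad Q(z)=Y(z-Z)^{-1},\qquad W(x)=I-h\oint P(x,z)Q(z)\,dz. \tag{4.1}$$
For $\Delta=0$ and $\varphi(x,z)=\Phi(x,z)-1/z$, this is simply
$$W(x)=I-h\sum_k|a_k\rangle\langle y_k|\,\varphi(x-x_k,Z).$$
Determine $Y$ from the equations
$$\langle y_j|=\langle b_j|\,W(x_j+\gamma),\qquad 1\le j\le N. \tag{4.2}$$
At $h=0$ they read $Y=B$. By the implicit function theorem they have a unique solution near $B$, holomorphic in $h$ and in the data. We write $W_h$ and $Q_h$ when the value of the parameter matters.

The **elliptic spin RS map** is defined by
$$\det W(\tilde x_j)=0,\quad \tilde x_j=x_j+O(h),\qquad h\,|\tilde a_j\rangle\langle\tilde b_j|=\operatorname*{res}_{x=\tilde x_j}W(x-\gamma)W(x)^{-1}. \tag{4.3}$$

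**Theorem 2.** *The map (4.3) is well defined. It is the time $h$ shift along the flow (3.2) with*
$$f(L)=h^{-1}\log(I+hL). \tag{4.4}$$
*It has the Lax representation*
$$\widetilde L(z)\mathcal M(z)=\mathcal M(z)L(z),\qquad \mathcal M_{jk}(z)=h\sum_\alpha\tilde b_j^\alpha a_k^\alpha\,\Phi(\tilde x_j-x_k,z-z_\alpha). \tag{4.5}$$
*Moreover, with a nonzero constant,*
$$\det W(x)=\mathrm{const}\cdot\prod_j\frac{\sigma(x-\tilde x_j)}{\sigma(x-x_j)}. \tag{4.6}$$

Since $f=L+O(h)$, one step approximates the continuous model with error $O(h^2)$. The map preserves $\det(w-L(z))$. By Theorem 1, it commutes with all flows (3.2) and with the maps for other steps. For $\Delta=0$, the pair (4.5) has the shape proposed in [15].

**Proof.** Let the tilde denote the time $h$ shift along the flow (4.4). We show that this shift satisfies (4.3), (4.5) and (4.6). Write $G=G_+(z,h)$. By (3.5),
$$GBR\simeq\widetilde BR,\qquad R\widetilde AG\simeq RA. \tag{4.7}$$
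Also $\tilde x_k-x_k=h\langle b_k|a_k\rangle+O(h^2)$, so no difference $\tilde x_j-x_k$ lies in $\Lambda$.

*Lax representation.* By (3.4), $G_-=G(I+hL)$ on $\partial D$. Thus $G_-$ continues meromorphically into $D$, and $G_-\simeq h\widetilde BRA\simeq\mathcal M$. The matrices $G_-$ and $\mathcal M$ have the same multipliers, so Lemma 1 gives
$$\mathcal M=G_-=G(I+hL). \tag{4.8}$$
Now (4.5) follows from (3.5).

*Positions.* The definition of $Z$ gives $hRAQ=R-(z-Z)^{-1}$. Since $P\simeq RA$, the matrix $hPQ-R$ has the form $g(z)(z-Z)^{-1}$ with $g$ holomorphic on $\overline D$. Its integral is $-W(x)$. By (2.4),
$$hP(x,z)Q(z)\simeq R(z)-W(x)(z-Z)^{-1}. \tag{4.9}$$

We use (4.9) in two ways. Setting $x=x_j+\gamma$, multiplying by $\langle b_j|$ and applying (4.2) gives
$$(I+hL)Q\simeq BR. \tag{4.10}$$
Multiplying on the left by $e^{\eta_\omega(z-\Delta)}$ and integrating gives
$$W(x+\omega)=e^{-\eta_\omega\Delta}W(x)e^{\eta_\omega Z}. \tag{4.11}$$

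By (4.7), (4.8) and (4.10), $\mathcal MQ\simeq\widetilde BR$. Row $j$ of $\mathcal M$ is $h\langle\tilde b_j|P(\tilde x_j,z)$, so integration yields
$$\langle\tilde b_j|\,W(\tilde x_j)=0. \tag{4.12}$$

Modulo $\Lambda$, the only poles of $W$ are simple poles at the $x_k$, with residues $-h|a_k\rangle\langle y_k|$ of rank one. So $\det W$ has at most simple poles, and by (4.12) the function
$$\det W(x)\prod_j\frac{\sigma(x-x_j)}{\sigma(x-\tilde x_j)}$$
is entire. It is not identically zero, since $W=I+O(h)$ away from the poles. By (4.11), its multipliers are $e^{\eta_\omega s}$ with
$$s=\operatorname{tr}(Z-\Delta)+\sum_j(\tilde x_j-x_j)=O(h).$$
Lemma 1 gives $s\in\Lambda$, hence $s=0$, and the function is constant. This proves (4.6) and the first part of (4.3).

*Spins.* Put
$$E(x,z)=\widetilde P(x,z)G(z)-P(x-\gamma,z),\qquad v(x)=I+h\oint E(x,z)BR(z)\,dz. \tag{4.13}$$
By (4.7), $E$ is holomorphic for $z\in\overline D$. We claim that
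$$E(x,z)(I+hL)+P(x-\gamma,z)=v(x)P(x,z). \tag{4.14}$$
By (2.4), both sides are $\simeq v(x)RA$. By (4.8), the left side equals $\widetilde P(x,z)\mathcal M-hP(x-\gamma,z)L$. It is therefore meromorphic in $z\in\mathbb C$, with poles only in $D+\Lambda$ and with the same multipliers as $P(x,z)$. Lemma 1 proves (4.14) for generic $x$, hence for all $x$.

Let $s$ be a second small parameter. Multiply (4.14) on the right by $sQ_s$ and integrate. Using $sLQ_s\simeq BR-Q_s$ from (4.10), we find
$$W_s(x-\gamma)-v(x)W_s(x)=(s-h)\oint E(x,z)Q_s(z)\,dz. \tag{4.15}$$
At $s=h$ this gives
$$v(x)=W(x-\gamma)W(x)^{-1}. \tag{4.16}$$
By (4.13), the residue of $v$ at $\tilde x_j$ is $h|\tilde a_j\rangle$ times row $j$ of $\oint GBR=\widetilde B$. This is the second part of (4.3). ∎

Theorem 1 now solves the discrete system, with $e^{tF_0}=(I+hL_0)^n$. There is also a formula with finite determinants, for which (4.2) has to be solved only at the initial point.

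Let $W_s$ be built from the initial data. Form the $nd\times nd$ matrix $\mathcal W_n(x)$ with the $d\times d$ blocks
$$\big(\mathcal W_n(x)\big)_{mi}=\frac{\partial^i}{\partial\nu^i}\Big[\nu^mW_{1/\nu}(x-m\gamma)\Big]_{\nu=1/h},\qquad 0\le m,i\le n-1.$$
Let $\Sigma_n(x)$ be the $d\times d$ Schur complement of $\mathcal W_{n-1}$ in $\mathcal W_n$, with $\Sigma_1=W_h$.

**Theorem 3.** *Suppose that the iterates numbered $0,\dots,n-1$ stay in the chosen compact set. Then the $n$-th iterate is given by*
$$\det\mathcal W_n(x)=\kappa_n\prod_k\frac{\sigma(x-x_k^{(n)})}{\sigma(x-x_k^{(0)})},\qquad h\,|a_k^{(n)}\rangle\langle b_k^{(n)}|=\operatorname*{res}_{x=x_k^{(n)}}\Sigma_n(x-\gamma)\Sigma_n(x)^{-1},$$
*where $\kappa_n\neq0$ does not depend on $x$.*

**Proof.** We first find how one step changes $W_s$. Write $GQ_s=Q'+Q''$, where $Q''$ is holomorphic on $\overline D$, while $Q'$ is holomorphic outside $D$ and vanishes at infinity. Put
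$$g(s)=I-s\oint R\widetilde AQ''.$$
This matrix is independent of $x$, holomorphic in $s$, and invertible for small $s$.

We have $(I+s\widetilde L)GQ_s=G(I+sL)Q_s\simeq\widetilde BR$. Also $(I+s\widetilde L)Q''\simeq\widetilde BR\,(I-g)$ by (2.4). Hence $(I+s\widetilde L)Q'\simeq\widetilde BR\,g$.

By (4.10), $\widetilde Q_sg$ satisfies the same relation. The difference $q=Q'-\widetilde Q_sg$ therefore obeys $q=-s(1-\Pi)(\widetilde Lq)$, so it vanishes for small $s$. Consequently
$$s\oint\widetilde PGQ_s=(I-\widetilde W_s)g+(I-g)=I-\widetilde W_sg.$$
It follows that $s\oint EQ_s=W_s(x-\gamma)-\widetilde W_s(x)g$. With $\nu=1/s$, equation (4.15) becomes
$$(\nu-h^{-1})\,\widetilde W_s(x)\,g(s)=\nu\,W_s(x-\gamma)-h^{-1}v(x)W_s(x).$$

Iterating this identity $m$ times gives
$$(\nu-h^{-1})^m\,W_s^{(m)}(x)\,g_m(s)=\nu^mW_s(x-m\gamma)+\sum_{l<m}c_{ml}(x)\,\nu^lW_s(x-l\gamma).$$
Here $W_s^{(m)}$ is built from the $m$-th iterate, $g_m$ is invertible and independent of $x$, and the $c_{ml}$ are independent of $\nu$.

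Differentiate in $\nu$ at $\nu=1/h$. We see that left multiplication by a block lower unitriangular matrix makes $\mathcal W_n$ block upper triangular, with diagonal blocks $m!\,W_h^{(m)}(x)g_m(h)$. The product of their determinants telescopes by (4.6). The last diagonal block is $\Sigma_n$, and its constant right factor cancels in (4.3). ∎

It remains to exhibit an invariant two-form. Let $\mathcal N$ be a complex submanifold of the phase space on which $\det L(z)$ is not identically zero and has fixed zeros. Assume also that at each point of $\mathcal N$ the spectrum of $L(z)$ is simple for generic $z$.

Let $\Gamma$ be the normalized compact spectral curve $\det(w-L(z))=0$, where $(z,w)$ is identified with $(z+\omega,e^{\eta_\omega\gamma}w)$. Choose a meromorphic eigenvector $\psi$, with $L\psi=w\psi$ and multipliers $e^{\eta_\omega X}$, that depends meromorphically on the data. For instance, apply the spectral projector to the column with entries $c_k\Phi(x_k-x_*,z)\Phi(x_*,z)$, where $c_k$ and $x_*$ are generic constants. Put
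$$\Omega=-\sum_{p\in\Gamma}\operatorname{ord}_p(\psi)\;\delta\log w(p)\wedge\delta z(p). \tag{4.17}$$
Here $\operatorname{ord}_p\psi$ is the least order of a component, $\delta$ is the differential on $\mathcal N$, and terms with constant $z(p)$ are omitted. We work on a dense open set where the curves and the points involved vary holomorphically.

For $\Delta=0$, formula (4.17) is, up to a constant factor, Krichever's expression for the symplectic form of the model on its leaves [5], [6]. The proof below uses only the definition (4.17).

**Theorem 4.** *The form $\Omega$ does not depend on the choice of $\psi$. The map (4.3) carries it to the form (4.17) on the image of $\mathcal N$.*

**Proof.** Two choices of $\psi$ differ by a meromorphic function $g$ on $\Gamma$. On the total space of the family of curves, consider the single-valued form $d\log g\wedge d\log w\wedge dz$. Contract it with lifts of two tangent vectors of $\mathcal N$ and restrict it to $\Gamma$. Since $\Gamma$ is one-dimensional, the result is independent of the lifts. It is thus a meromorphic differential on $\Gamma$.

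Let $g_p$ and $w_p$ be the leading coefficients of $g$ and $w$ at a zero or pole $p$. The residue at $p$ is the value on the two tangent vectors of
$$\big(\operatorname{ord}_pg\;\delta\log w_p-\operatorname{ord}_pw\;\delta\log g_p\big)\wedge\delta z(p).$$
If $\operatorname{ord}_pw\neq0$, then $z(p)$ is a zero of $\det L$ or one of the $z_\alpha$, so $\delta z(p)=0$. The residue theorem now says that the divisor of $g$ contributes zero to (4.17).

The map preserves $\Gamma$, and by (4.5) we may take $\widetilde\psi=\mathcal M\psi$. Over $\overline{D_-}$ the matrix $\mathcal M=G_-$ is invertible, so the divisor is unchanged. Over $D$ we have $\widetilde\psi=(1+hw)G\psi$ with $G$ invertible. There the divisor changes only at points where $w=-1/h$ or $z=z_\alpha$. At each such point $\delta\log w=0$ or $\delta z=0$, so (4.17) is unchanged. ∎

The form $\Omega$ vanishes on the level sets of the spectral invariants, because on such a set each point $p$ moves along a fixed curve.

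## 5. Connection with the known discretizations

Let $\Delta=0$, and put $S_k=|a_k\rangle\langle b_k|$ and $J=AB=\sum_kS_k$. By (3.5), $\widetilde J=J$. Formula (4.13) becomes
$$v(x)=C+h\sum_j\widetilde S_j\,\zeta(x-\tilde x_j)-h\sum_jS_j\,\zeta(x-x_j-\gamma),\qquad C=I+h\widetilde AG'(0)B. \tag{5.1}$$

The residue of $v(x)W(x)=W(x-\gamma)$ at $x_k$ gives $v(x_k)|a_k\rangle=0$. Equations (4.12) and (4.16) give $\langle\tilde b_k|v(\tilde x_k+\gamma)=0$. Written out, these are the equations of motion
$$h\sum_j\widetilde S_j|a_k\rangle\,\zeta(\tilde x_j-x_k)-h\sum_jS_j|a_k\rangle\,\zeta(x_j-x_k+\gamma)=C|a_k\rangle, \tag{5.2}$$
$$h\sum_j\langle\tilde b_k|S_j\,\zeta(\tilde x_k-x_j)-h\sum_j\langle\tilde b_k|\widetilde S_j\,\zeta(\tilde x_k-\tilde x_j+\gamma)=\langle\tilde b_k|C. \tag{5.3}$$

Now let $\sigma(x)$ degenerate to $x$ or to $\sinh x$, with $D$ a fixed small disc. The flow and the solution of (4.2) depend continuously on $\sigma$, so (4.16) and (5.1)–(5.3) survive in the limit. There $W(x)$ has an invertible limit as $x\to+\infty$, so $v(+\infty)=I$. On the other hand $v(+\infty)=C$, because $\widetilde J=J$. Thus $C=I$.

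With $C=I$ and $\zeta(x)=1/x$ or $\coth x$, equations (5.2) and (5.3) are exactly the maps of [15], the hyperbolic one in its second form. The free parameters of [15] are the quantities $h\langle\tilde b_k|a_k\rangle\zeta(\tilde x_k-x_k)$.

For $d=1$, equations (4.6) and (4.16) express $v$ as a product of sigma functions. By (5.1), its residue at $x_k+\gamma$ is opposite to the residue at $x_k$ of the function $v$ of the preceding step $\underline x\mapsto x$. This gives
$$\prod_{j=1}^N\frac{\sigma(x_k-\tilde x_j)\,\sigma(x_k-x_j+\gamma)\,\sigma(x_k-\underline x_j-\gamma)}{\sigma(x_k-\tilde x_j+\gamma)\,\sigma(x_k-x_j-\gamma)\,\sigma(x_k-\underline x_j)}=-1,$$
which is the discrete elliptic RS system [10] in its Bethe ansatz form [11].

In the elliptic case with spins, the matrix $C$ cannot be dispensed with.

**Proposition.** *Let $N\ge d\ge2$. On no open subset of the phase space is there a family of maps that agrees with the time $h$ shift of (2.1) up to $o(h)$ and satisfies (4.5), (5.2) and (5.3) with a scalar matrix $C$.*

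**Proof.** Suppose such a family exists. Shrinking the open set, we may assume that $A$ and $B$ have rank $d$ and that all $\langle b_k|a_k\rangle\ne0$. The double pole of (4.5) gives $\widetilde B(\widetilde J-J)A=0$, so $\widetilde J=J$.

Write $L=BA/z+L^{[0]}+O(z)$ and put
$$\Theta=AL^{[0]}B=\sum_{j,k}S_jS_k\,\zeta(x_j-x_k+\gamma).$$
Multiply (5.2) by $\langle b_k|$ on the right and (5.3) by $|\tilde a_k\rangle$ on the left. Summing over $k$ and subtracting gives
$$h(\widetilde\Theta-\Theta)=[C,J].$$
If $C$ is scalar, then $\Theta$ is conserved by the maps, and therefore by (2.1).

We show that it is not conserved. The constant term of $\dot L=[M_+,L]$, together with (3.3), gives
$$\dot\Theta=[K,J],\qquad K=AM_+'(0)B=\sum_{j,k}S_jS_k\,U(x_j-x_k),$$
where
$$U(x)=\frac{\sigma''(x)}{2\sigma(x)}-\frac{\sigma''(x+\gamma)}{2\sigma(x+\gamma)}.$$
This function vanishes for $\sigma=x$ and for $\sigma=\sinh x$. In the elliptic case it is not constant, because
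$$U(x+\omega)-U(x)=\eta_\omega\big(\zeta(x)-\zeta(x+\gamma)\big)$$
and some $\eta_\omega$ is nonzero.

Take $S_1=e_1(e_1+e_2)^T$, $S_2=2e_2e_2^T$, and all other spins zero. Then $S_1S_2=2e_1e_2^T$ and $S_2S_1=0$, so
$$K=U(0)J^2+2\big(U(x_1-x_2)-U(0)\big)e_1e_2^T,\qquad [K,J]=2\big(U(x_1-x_2)-U(0)\big)e_1e_2^T.$$
Thus the holomorphic function $\dot\Theta$ is not identically zero. The phase space is connected, so $\dot\Theta$ cannot vanish on an open set. ∎

## 6. Conclusion

The Lax representation, the interpolation and the explicit solution found in [15] all extend to the elliptic spin RS model and to its inhomogeneous deformation. The resulting map also preserves the two-form (4.17). Two questions are not settled here.

- *Is the map Poisson for the bracket of [8]?* Theorem 4 treats the inhomogeneities as fixed, whereas in [8] they are dynamical variables. By Theorem 2, it would suffice to show that the flow (4.4) is Hamiltonian for that bracket.
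- *What happens for large steps?* We used the solution of (4.2) close to $B$. Its continuation in $h$ may branch, and a global description of the resulting correspondence, including collisions of particles, remains to be given.

## References

1. S. N. M. Ruijsenaars, H. Schneider, Ann. Phys. 170 (1986) 370.
2. I. Krichever, A. Zabrodin, Russian Math. Surveys 50 (1995) 1101; hep-th/9505039.
3. G. Arutyunov, S. Frolov, J. Phys. A 31 (1998) 4203; hep-th/9703119.
4. O. Chalykh, M. Fairon, Lett. Math. Phys. 110 (2020) 2893; arXiv:1811.08727.
5. I. Krichever, *Elliptic solutions to difference non-linear equations and nested Bethe ansatz equations*, solv-int/9804016.
6. F. Soloviev, Russian Math. Surveys 64 (2009) 1142; arXiv:0808.3875.
7. M. Penciak, *Spectral description of the spin Ruijsenaars–Schneider system*, arXiv:1909.08107.
8. G. Arutyunov, L. Hardi, *Elliptic spin Ruijsenaars–Schneider integrable models from 5d $\mathcal N=1$ gauge theories*, arXiv:2608.17837.
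9. G. Arutyunov, L. Hardi, D. Polvara, *Elliptic spin Ruijsenaars–Schneider model via the Poisson reduction of the affine Heisenberg double*, arXiv:2611.31405.
10. F. W. Nijhoff, O. Ragnisco, V. B. Kuznetsov, *Integrable time-discretisation of the Ruijsenaars–Schneider model*, hep-th/9412170.
11. I. Krichever, O. Lipan, P. Wiegmann, A. Zabrodin, Commun. Math. Phys. 188 (1997) 267.
12. V. B. Kuznetsov, E. K. Sklyanin, *Few remarks on Bäcklund transformations for many-body systems*, solv-int/9711010.
13. A. Zabrodin, A. Zotov, JHEP 07 (2022) 023; arXiv:2107.01697.
14. A. Zabrodin, *Time discretization of the spin Calogero–Moser model and the semi-discrete matrix KP hierarchy*, J. Math. Phys. 60 (2019) 033502.
15. O. Ragnisco, Yu. B. Suris, *Integrable discretizations of the spin Ruijsenaars–Schneider models*, solv-int/9605001.
16. Yu. B. Suris, *The Problem of Integrable Discretization: Hamiltonian Approach*, Birkhäuser, 2003.
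17. L.-C. Li, *A class of integrable spin Calogero–Moser systems II: exact solvability*, math-ph/0506026.
18. G. Segal, G. Wilson, Publ. Math. IHÉS 61 (1985) 5.
19. F. Del Monte, H. Desiraju, P. Gavrylenko, *Isomonodromic tau functions on a torus as Fredholm determinants, and charged partitions*, arXiv:2011.06292.
20. V. B. Matveev, M. A. Salle, *Darboux Transformations and Solitons*, Springer, 1991.
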